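\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A maximal-norm proof of simultaneous convex and smooth renorming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang, Hu, Bao, and Liu [arXiv:2611.30792] recently used martingales to show
that convexity of power type $p$ and smoothness of power type $q$, if each is
attainable by renorming a Banach space, are attainable together. We give a
shorter, elementary proof. Among the norms that lie below the given smooth norm
and satisfy a fixed midpoint inequality, there is a largest one. It is convex of
power type $p$ by construction, and a comparison with one explicit competitor
shows that it is smooth of power type $q$. The new norm can be made arbitrarily
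close to the smooth norm, and it is invariant under every linear isometry of that
norm, whether or not the isometry preserves the given convex norm.
\end{abstract}

\section{Introduction and main result}
\label{sec:introduction}

The following question is Problem~198 in the collection of Guirao, Montesinos,
and Zizler \cite[p.~90]{GMZ}. It also appears, in the language of isomorphisms,
in Pisier's book \cite[p.~461]{PisierBook}.

\begin{quote}
\textbf{Problem.} Suppose that one equivalent norm on a Banach space has
convexity of power type $p$ and another has smoothness of power type $q$.
Must some equivalent norm have both properties?
\end{quote}

Asplund averaging \cite{Asplund} combines uniform convexity with uniform
smoothness, and Pisier's interpolation argument
\cite[Corollary~11.45]{PisierBook} combines the two power types with a loss in
the exponents. Cheng, He, Liu, and Yu \cite[Theorem~9.1]{ChengEtAl} obtain a
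density theorem for convex bodies with both properties, for some pair of
exponents depending on the space.

The problem was solved by Fang, Hu, Bao, and Liu \cite{FHBL}, and the Main
Theorem below is theirs. Building on Pisier \cite{Pisier} and Wenzel
\cite{Wenzel}, they minimize a cost over finite dyadic martingales. They show
that the infimum is the $p$th power of a norm and obtain convexity by joining
trees. For smoothness, they bound the terminal moments of near minimizers and
translate these martingales. Theirs is the only earlier proof that we know.

We take instead the supremum of a family of norms. That it is a norm, that it is
close to the smooth norm, and that it has the required convexity can be read off
from the definition. For smoothness, we compose it with two rank-one
perturbations of the identity, average, and mix in a small amount of the convex
norm. The result belongs to the family, so it lies below the supremum, and this
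inequality at a single point is the smoothness estimate. No martingales, near
minimizers, moment estimates, or regularity theorems for midpoint convex
functions are needed.

The two constructions are related by the usual correspondence between martingale
inequalities and extremal functions. The norm of \cite{FHBL} is also a largest
norm of the kind considered here, with a multiple of $A(h)^p$ on the right of
\eqref{eq:admissible} below, and our mixing plays the part of their moment bound.
What is new is a proof that uses maximality alone. The device of testing an
envelope against an average of two perturbed copies of itself is borrowed from
the regularity theory of Bedford and Taylor \cite{BT} for plurisubharmonic
envelopes. In normed spaces, related envelope arguments occur in Cepedello
Boiso's theorem on smoothness of convex envelopes \cite[Theorem~7]{Cepedello} and
in Kry\v{s}tof's version of Ilmanen's insertion lemma \cite{Krystof}. None of
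these results is used below.

Let $M$ be a norm on a nonzero space $X$, with unit sphere $S_M$. For
$0<\varepsilon\le2$ and $t>0$, put
\begin{align*}
\delta_M(\varepsilon)
&=\inf\Bigl\{1-M\Bigl(\frac{u+v}{2}\Bigr):u,v\in S_M,\ M(u-v)\ge\varepsilon\Bigr\},\\
\rho_M(t)
&=\sup\Bigl\{\frac{M(x+ty)+M(x-ty)}{2}-1:x,y\in S_M\Bigr\}.
\end{align*}
The norm has \emph{convexity of power type $p$} if
$\delta_M(\varepsilon)\ge c\varepsilon^p$ on $(0,2]$, and \emph{smoothness of
power type $q$} if $\rho_M(t)\le Kt^q$ on $(0,\infty)$, for some constants
$c,K>0$.

\begin{maintheorem}[Fang, Hu, Bao, and Liu]
Let $1<q\le2\le p<\infty$, and let $A$ and $B$ be equivalent norms on a real or
complex Banach space $X$. Assume that $A$ has convexity of power type $p$ and
that $B$ has smoothness of power type $q$. Then for every $0<\theta<1$ there are
a norm $N_\theta$ on $X$ and constants $c_\theta,C_\theta>0$ with
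\begin{equation}
\label{eq:comparison}
(1-\theta)^{1/p}B\le N_\theta\le B
\end{equation}
and
\[
\delta_{N_\theta}(\varepsilon)\ge c_\theta\varepsilon^p\quad(0<\varepsilon\le2),
\qquad
\rho_{N_\theta}(t)\le C_\theta t^q\quad(t>0).
\]
\end{maintheorem}

\section{Proof and invariance under isometries}
\label{sec:proof}

For a function $F\colon X\to\mathbb R$, write
\[
\Delta_hF(z)=\frac{F(z+h)+F(z-h)}{2}-F(z).
\]
We begin with the routine passage from the moduli to $p$th powers. Part (a) is
the classical midpoint inequality \cite[Section~10.1]{PisierBook}, which
\cite{FHBL} quotes. Part (b) is the easy case of the Taylor estimate in
\cite[Lemma~2]{FHBL}. We prove both, so that the argument depends only on the
Hahn--Banach theorem.

\begin{lemma}
\label{lem:powers}
For $A$ and $B$ as in the Main Theorem, there are $\alpha,L>0$ such that
\begin{enumerate}
\item[\rm(a)] $\Delta_hA^p(z)\ge\alpha A(h)^p$ for all $z,h\in X$;
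\item[\rm(b)] $\Delta_hB^p(z)\le Lt^qB(z)^p$ whenever $0<t\le1$ and
$B(h)\le tB(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\delta_A(\varepsilon)\ge c\varepsilon^p$ with $0<c\le1$. By homogeneity
and symmetry we may assume $z+h=u$ and $z-h=rw$, where $u,w\in S_A$ and
$0\le r\le1$. Put $\varepsilon=A(u-w)$ and $m=(1+r)/2$. From
$2z=r(u+w)+(1-r)u$ and $2h=r(u-w)+(1-r)u$ we get
\[
A(z)\le m-cr\varepsilon^p,\qquad A(h)\le\max\{r\varepsilon,1-r\}.
\]
Since $p\ge2$, we have
$m^p+(\frac{1-r}2)^p\le(\frac{1+r^2}2)^{p/2}\le\frac{1+r^p}2$. Also
$m^p-A(z)^p\ge m^{p-1}(m-A(z))\ge2^{-p}c(r\varepsilon)^p$. Adding gives
\[
\Delta_hA^p(z)=\frac{1+r^p}2-A(z)^p
\ge2^{-p}\bigl((1-r)^p+c(r\varepsilon)^p\bigr)\ge2^{-p}cA(h)^p.
\]

(b) We may assume $B(z)=1$. By Taylor's formula,
$s^p\le1+p(s-1)+C(s-1)^2$ on $[0,2]$, with $C$ depending only on $p$. Average
this over $s=B(z\pm h)\in[1-t,1+t]$. If $\rho_B(\tau)\le K\tau^q$ for all
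$\tau>0$, the result is $\Delta_hB^p(z)\le pKt^q+Ct^2\le(pK+C)t^q$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
\textbf{Step 1. The largest admissible norm.}
Multiply $A$ by a constant so that $A^p\le\theta B^p$. By
Lemma~\ref{lem:powers}(a) and the equivalence of $A$ and $B$, there is $\beta>0$
such that $M=A$ satisfies
\begin{equation}
\label{eq:admissible}
\Delta_hM^p(z)\ge\beta B(h)^p\qquad(z,h\in X).
\end{equation}
Call a norm $M$ \emph{admissible} if $M\le B$ and \eqref{eq:admissible} holds,
and define
\[
N(z)=N_\theta(z)=\sup\{M(z):M\text{ is admissible}\}.
\]
The norm $(A^p+(1-\theta)B^p)^{1/p}$ is admissible, because $B^p$ is convex.
Hence $N$ is a norm satisfying \eqref{eq:comparison}. For every admissible $M$,
\[
M(z)^p+\beta B(h)^p\le\frac{N(z+h)^p+N(z-h)^p}{2}.
\]
Taking the supremum over $M$ shows that $N$ is itself admissible.

\medskip
\textbf{Step 2. Convexity.}
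Let $u,v\in S_N$, $z=(u+v)/2$, and $h=(u-v)/2$. Since $N$ is admissible,
\[
\beta2^{-p}N(u-v)^p\le\beta B(h)^p\le1-N(z)^p\le p\bigl(1-N(z)\bigr).
\]
So we may take $c_\theta=\beta/(p2^p)$.

\medskip
\textbf{Step 3. Smoothness.}
Put $b=(1-\theta)^{-1/p}$, so that $B\le bN$. If $bt>1$, then
$\rho_N(t)\le t\le b^{q-1}t^q$. Suppose therefore that $0<bt\le1$, and fix
$x,y\in S_N$. Choose a linear functional $f$ with $f(x)=1$ and $|f|\le N$, and
set $Tz=tf(z)y$. Then $Tx=ty$ and $B(Tz)\le btB(z)$ for all $z$. By
Lemma~\ref{lem:powers}(b),
\begin{equation}
\label{eq:perturb}
\frac{B(z+Tz)^p+B(z-Tz)^p}{2}\le\bigl(1+(1-\theta)\lambda\bigr)B(z)^p,
\qquad\text{where }\lambda=\frac{L(bt)^q}{1-\theta}.
\end{equation}
Define $M\ge0$ by
\begin{equation}
\label{eq:competitor}
(1+\lambda)M(z)^p=\frac{N(z+Tz)^p+N(z-Tz)^p}{2}+\lambda A(z)^p.
\end{equation}
This is a weighted $\ell_p$-sum of two seminorms and a norm, hence a norm. We
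check that it is admissible. By \eqref{eq:perturb}, $N\le B$, and
$A^p\le\theta B^p$,
\[
(1+\lambda)M^p\le\bigl(1+(1-\theta)\lambda+\theta\lambda\bigr)B^p=(1+\lambda)B^p.
\]
Since $T$ is linear, \eqref{eq:admissible} for $N$ and for $A$, followed by the
convexity of $B^p$, gives
\[
(1+\lambda)\Delta_hM^p(z)
\ge\beta\,\frac{B(h+Th)^p+B(h-Th)^p}{2}+\lambda\beta B(h)^p
\ge(1+\lambda)\beta B(h)^p.
\]
Thus $M$ is admissible, and so $M(x)\le N(x)=1$. At $z=x$,
\eqref{eq:competitor} now yields
\[
\frac{N(x+ty)^p+N(x-ty)^p}{2}\le1+\lambda.
\]
As $s^p\ge1+p(s-1)$ for $s\ge0$, we conclude that
\[
\rho_N(t)\le\frac{\lambda}{p}=\frac{Lb^q}{p(1-\theta)}\,t^q.\qedhere
\]
\end{proof}

The norm $A$ enters the definition of $N_\theta$ only through the number
$\beta$. We therefore recover \cite[Theorem~3]{FHBL} without its hypothesis that
$A$ be invariant. For invariant norms that are uniformly convex and uniformly
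smooth, without prescribed exponents, see Bader, Furman, Gelander, and Monod
\cite[Proposition~2.3]{BFGM}.

\begin{theorem}
\label{thm:invariant}
Every linear automorphism of $X$ that preserves $B$ also preserves the norm
$N_\theta$ constructed above.
\end{theorem}

\begin{proof}
If $g$ is such an automorphism, then $N_\theta\circ g$ and
$N_\theta\circ g^{-1}$ are admissible. Both are therefore at most $N_\theta$,
which forces $N_\theta\circ g=N_\theta$.
\end{proof}

\noindent\textbf{The Hilbert space case.}
Problem~3.6 of Cabello S\'anchez, Ferenczi, and Randrianantoanina
\cite[p.~437]{CFR} concerns a bounded group $G$ of automorphisms of a Hilbert
space. It asks whether two $G$-invariant equivalent norms, one convex and one
smooth of power type $2$, can be replaced by one $G$-invariant equivalent norm
with both properties. The positive answer, first given in \cite{FHBL}, is the
case $p=q=2$ of the Main Theorem and Theorem~\ref{thm:invariant}.

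\end{document}
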